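\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Nm}{\mathrm N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hg}{\widehat g_\lambda}

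\begin{document}

\title{Non-Gaussian waves on every irrational torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flat two-torus with a point scatterer is a standard example of a quantum system between integrability and chaos. Kurlberg and Uebersch\"ar showed that if the torus is rectangular and diophantine, then essentially all new eigenfunctions have a non-Gaussian fourth moment.

We prove this for every irrational flat torus, rectangular or not, with a power law valid at all energies. Given any set interlacing with the unperturbed eigenvalues, the proportion of Green's functions of energy at most $X$ whose fourth moment exceeds $3-t$ is $O(t^\kappa)$, for every $\kappa<3/4$ and all $t\geq X^{-1/160}$. The constant is uniform on compact sets of tori, so diophantine properties play no role. We also show that, for a residual set of aspect ratios, essentially full density cannot be improved to full density.
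\end{abstract}

\maketitle

\section{Introduction}

In 1990 \v{S}eba \cite{S} proposed a rectangular billiard with a Dirac mass in its interior as a system which displays wave chaos although its classical dynamics is essentially integrable. His numerical experiments suggested that the wave functions follow Berry's random wave model \cite{B}. If so, their value distribution would be Gaussian, and one would expect the normalized fourth moment to tend to $3$.

On the basis of their results for quantum star graphs, Keating, Marklof and Winn \cite{KMW} predicted instead that the random wave model fails for irrational billiards. Kurlberg and Uebersch\"ar \cite{KU2} confirmed this for rectangular tori with diophantine aspect ratio: for each $\epsilon>0$ the fourth moment is at most $3-C_\epsilon+o(1)$ along a subsequence of density $1-\epsilon$, for some $C_\epsilon>0$. Letendre and Uebersch\"ar \cite{LU} then studied all moments in a random model for the spectrum.

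The diophantine condition enters, by way of \cite{KU1}, through the theorem of Eskin, Margulis and Mozes \cite{EMM} on the pair correlation of the Laplace eigenvalues (see \cite{LMW} for an effective version). This input is not available in general (cf.\ \cite{Sa}). If a torus is extremely well approximated by rational ones, then over long ranges of energy its spectrum consists of huge clusters, and the pair correlation is unbounded.

In this paper we treat all irrational flat tori and all ranges of energy, including those in which the spectrum clusters. We obtain $C_\epsilon\geq\epsilon^{4/3+o(1)}$, uniformly on compact sets of tori, and we show that in general $C_\epsilon$ must tend to zero with $\epsilon$.

\subsection{Background}

Let $\cL\subset\R^2$ be a unimodular lattice with dual $\cL^*$. Put $\T^2=\R^2/2\pi\cL^*$, and let $\E$ denote the mean over $\T^2$. The set of distinct Laplace eigenvalues is $\cN=\{|\xi|^2:\xi\in\cL\}$.

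We call $\cL$ \emph{irrational} if the quadratic form $|\xi|^2$ on $\cL$ is not a multiple of an integral form. For a rectangle this means that the square of the side ratio is irrational. The multiplicities are then at most four. Indeed, write $|\xi|^2=\sum\omega_iF_i(\xi)$ with nonzero rational forms $F_i$ and $\Q$-linearly independent $\omega_i$. Then $F_1$ is constant on the lattice points of a circle $|\xi|^2=n$, and it takes no value more than four times on that circle. Consequently $\#(\cN\cap[0,X])\asymp X$.

A point scatterer at the origin is a self-adjoint extension of the Laplacian on $C_c^\infty(\T^2\setminus\{0\})$, see \cite{RU}. It creates one new eigenvalue $\lambda$ in each gap of $\cN$, and the corresponding eigenfunction is the Green's function
$$
G_\lambda(x)=\sum_{\xi\in\cL}c_\lambda(\xi)e^{i\ip{\xi}{x}},\qquad c_\lambda(\xi)=\frac1{|\xi|^2-\lambda}.
$$
We put $g_\lambda=G_\lambda/\|G_\lambda\|_2$, with Fourier coefficients $\hg(\xi)$. As in \cite{KU2} we work with an arbitrary \emph{interlacing} set $\Lambda$, consisting of one point from each open gap of $\cN$. This covers both the weak and the strong coupling quantization \cite{U}.

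Throughout, $\cL$ ranges over a fixed compact set of unimodular lattices. Implied constants depend only on this set and on any parameters shown as subscripts.

\subsection{Results}

Our main result is the following.

\begin{thm}\label{main}
Let $\cL$ be irrational, let $\Lambda$ be any interlacing set, and let $0<\kappa<3/4$. For all $X\geq2$ and $X^{-1/160}\leq t\leq1$ we have
\begin{equation}\label{mainbound}
\#\{\lambda\in\Lambda:\ \lambda\leq X,\ \E(g_\lambda^4)>3-t\}\ll_\kappa t^\kappa X.
\end{equation}
In particular, there is $c_\kappa>0$ such that, for every $\epsilon\in(0,1)$,
$$
\tfrac32-o(1)\leq\E(g_\lambda^4)\leq3-c_\kappa\epsilon^{1/\kappa}
$$
along a subsequence of $\Lambda$ of lower density at least $1-\epsilon$.
\end{thm}

\begin{remark}
If $\E(g_\lambda^4)\leq3-t$, then the value distribution of $g_\lambda$ has Kolmogorov distance $\gg t/\log^2(2/t)$ from the standard Gaussian. To see this, test both laws against $\min(x^4,R^4)$, where $R^2$ is a large multiple of $\log(2/t)$.
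\end{remark}

The reason behind Theorem \ref{main} is that a few plane waves dominate $g_\lambda$. For $\sigma>1$ put
$$
S_\sigma(\lambda)=\frac{\sum_\xi|\hg(\xi)|^\sigma}{\max_\xi|\hg(\xi)|^\sigma}.
$$

\begin{thm}\label{modes}
Let $\cL$ and $\Lambda$ be as above, $1<\sigma\leq2$ and $2\leq K\leq X^{1/2}$. Then
$$
\#\{\lambda\in\Lambda:\ \lambda\leq X,\ S_\sigma(\lambda)>K\}\ll_\sigma\frac{\log K}{K}X.
$$
\end{thm}

Taking $\sigma=2$, we see that outside the exceptional set one plane wave carries at least $1/K$ of the mass. Taking $\sigma=p/(p-1)$, the Hausdorff--Young inequality gives $\|g_\lambda\|_p\leq K^{1-1/p}$ there. So each moment is bounded along a subsequence of essentially full density.

Our last theorem limits possible improvements. Let $\cL_\alpha$ be the rectangular lattice with quadratic form $\alpha^{-1/2}(x^2+\alpha y^2)$, and let $\Lambda_\alpha$ consist of the midpoints of the gaps in its spectrum.

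\begin{thm}\label{sharp}
{\rm(a)} For the family $(\cL_\alpha,\Lambda_\alpha)$ with $\alpha\in[1,2]\setminus\Q$, the bound \eqref{mainbound} does not hold uniformly for any $\kappa>1$. Nor can the factor $(\log K)/K$ in Theorem \ref{modes} be replaced by $K^{-\kappa}$ with $\kappa>1$.

{\rm(b)} There is a residual set of irrational $\alpha>0$ such that, for every $t>0$, the set $\{\lambda\in\Lambda_\alpha:\E(g_\lambda^4)>3-t\}$ has positive upper density in $\Lambda_\alpha$.
\end{thm}

Thus the exponent in Theorem \ref{modes} is optimal. The best exponent in \eqref{mainbound} lies between $3/4$ and $1$, and we do not determine it. Our constants are ineffective because we use Siegel's theorem. Rectangles with Dirichlet boundary conditions and an arbitrary position of the scatterer are treated in the Appendix.

\subsection{Outline of the proof}

In Section \ref{sec:pairs} we show that all excess clustering below energy $X$ takes place on the level sets of a single integral form $F$, which depends on $X$. This is a variant of the analysis of quasi-null subspaces in \cite{EMM}. Our proof is elementary. It is in the spirit of Huxley's work on rational points near curves \cite{H} and of the linearization method of Dani and Margulis \cite{DM}. In Section \ref{sec:moment} we reduce the fourth moment to a diagonal sum, following \cite{RU,KU2}.

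In Section \ref{sec:ellipses} we bound the pair correlation of lattice points on the ellipses $F=m$, each at its own mean spacing. For the form $x^2+y^2$, Kurlberg and Lester \cite{KL} proved Poisson statistics at this scale. We need only an upper bound, but it must be uniform in the discriminant. Together, the two pair bounds confine the relevant gaps to $O(\log K)$ dyadic scales, and in Section \ref{sec:proof} we treat each scale by a packing argument.

\section{Close pairs of eigenvalues}\label{sec:pairs}

\subsection{Almost orthogonal vectors}

Let $\cB$ be the set of real $2\times2$ matrices $\beta$ such that $\ip u{\beta v}\in\Z$ for all $u,v\in\cL$. It is a unimodular lattice in $\R^4$, invariant under transposition, and it stays in a compact set of lattices. Write $\beta^0$ for the traceless part of $\beta$.

\begin{lem}\label{orth}
There is an absolute constant $c_0>0$ with the following property. Let $1\leq T\leq H$ and $0<\phi\leq c_0H^{-2}T^{-5}$. Let $\cR$ be the set of pairs of primitive vectors $u,v\in\cL$ with
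$$
|u|,|v|\leq H,\qquad|\ip uv|\leq\phi|u||v|,\qquad|u_2|\leq|u_1|.
$$
Then either $\#\cR\ll H^2/T$, or there is $0\neq\beta\in\cB$ with $\|\beta\|\ll T^3$ and $\|\beta^0\|\ll\phi T^5$ such that $\ip u{\beta v}=0$ for all $(u,v)\in\cR$.
\end{lem}

By symmetry the same holds with the condition $|u_1|\leq|u_2|$.

\begin{proof}
For $(u,v)\in\cR$ write $u=u_1(1,x)$ and $v=v_2(-y,1)$. Then $|x|\leq1$ and $|x-y|\leq3\phi$. Since $\cL$ is unimodular, distinct values of $x$ are at least $H^{-2}$ apart, and so are distinct values of $y$. Hence $x$ determines $y$, and at most $4(1+H^2|J|)$ pairs have $x$ in a given interval $J$.

For $\beta\in\cB$ put $q(x)=\beta_{12}+(\beta_{22}-\beta_{11})x-\beta_{21}x^2$. Then
\begin{equation}\label{bilinear}
\ip u{\beta v}=u_1v_2\Big(q(x)+\tfrac12(x-y)\big(\tr\beta-q'(x)\big)\Big).
\end{equation}
Fix $x_0\in[-1,1]$ and let $h=T/H^2$. The linear map sending $\beta$ to $(q(x_0),q'(x_0),\frac12q'',\frac12\tr\beta)$ has determinant $\pm1$. By Minkowski's theorem there is $0\neq\beta\in\cB$ with
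$$
|q(x_0)|,\ h|q'(x_0)|,\ \tfrac12h^2|q''|\leq\frac1{6H^2},\qquad\tfrac12|\tr\beta|\leq216T^3.
$$
We may therefore choose $\rho\in[h,2]$ maximal such that $|q|\leq1/(2H^2)$ on $I=[x_0-\rho,x_0+\rho]$. As $q$ has degree at most two, $|q'|\ll1/(\rho H^2)\leq1$ on $I$.

If $(u,v)\in\cR$ and $x\in I$, the integer \eqref{bilinear} has modulus at most $\frac12+O(\phi H^2T^3)$. It vanishes if $c_0$ is small, and then
\begin{equation}\label{sublevel}
|q(x)|\ll\phi T^3.
\end{equation}

Suppose that $\max_I|q|<\phi T^5$ for some $x_0$. Since $\phi T^5<1/(2H^2)$, maximality forces $\rho=2$. So $I\supset[-1,1]$, the coefficients of $q$ are $O(\phi T^5)$, and the second alternative holds.

Otherwise $\max_I|q|\geq\phi T^5$ for every $x_0$. The points of $I$ satisfying \eqref{sublevel} then lie in at most two intervals of length $\ll\rho(\phi T^3/\max_I|q|)^{1/2}\leq\rho/T$. So the number of pairs with $x\in I$ is
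$$
\ll1+H^2\rho/T\ll H^2|I|/T.
$$
Choose finitely many of the intervals $I$ which cover $[-1,1]$ with multiplicity at most two. Summing over them gives $\#\cR\ll H^2/T$.
\end{proof}

\subsection{The exceptional form}

Call a primitive, positive definite, integral quadratic form $F$ on $\cL$, of discriminant $D$, \emph{admissible} if $F(\xi)\asymp|D|^{1/2}|\xi|^2$.

\begin{prop}\label{pairs}
Let $\cL$ be rational or irrational, $X\geq2$ and $L\geq1$. The number of pairs $\xi,\eta\in\cL$ with
$$
|\xi|^2,|\eta|^2\leq X,\qquad\big||\xi|^2-|\eta|^2\big|\leq L
$$
is $O(X(L+\log X))$. Moreover, there is an admissible form $F$, depending on $\cL$ and $X$ but not on $L$, such that only $O(XL)$ of these pairs have $F(\xi)\neq F(\eta)$.
\end{prop}

\begin{proof}
Put $N=X^{1/2}$, $U=\xi-\eta$ and $V=\xi+\eta$, so that $|\ip UV|\leq L$. There are $O(X)$ pairs with $U=0$ or $V=0$. Split the others into blocks $A/2<|U|\leq A$, $B/2<|V|\leq B$, where $1\ll A,B\leq4N$ are powers of two. Note that $\sum_{A,B}AB\ll X$.

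In a given block, $U$ and $V$ are positive multiples of primitive vectors $u,v$ satisfying
$$
|u|\leq A,\qquad|v|\leq B,\qquad|\ip uv|\leq\phi|u||v|,\qquad\phi=\frac{4L}{AB}.
$$
Each such $(u,v)$ accounts for at most $AB/(|u||v|)$ pairs. For a power of two $H\leq\max(A,B)$, let $\Sigma_H$ be the sum of $1/(|u||v|)$ over those $(u,v)$ with $H/2<\max(|u|,|v|)\leq H$. Given the shorter vector, there are $O(1+\phi H^2)$ choices for the longer one. Hence
$$
\Sigma_H\ll(1+\phi H^2)\frac{\min(A,B,H)}H.
$$
The terms with $\phi H^2>c_0$ sum to $O(\phi AB)=O(L)$, and every other term is $O(1)$. This proves the first assertion.

Let $F_0$ be the sum of the squares of the coordinates in a reduced basis of $\cL$. For bounded $N$ we take $F=F_0$, so assume that $N$ is large. Call $0\neq\beta\in\cB$ \emph{special} if $\|\beta\|\leq N^{1/4}$ and $\|\beta^0\|\leq N^{-1/2}$. If $\beta$ and $\beta'$ are special, then $\beta-\beta^t\in\cB$ and $\beta\wedge\beta'\in\bigwedge^2\cB$ have norm $O(N^{-1/4})$, so they vanish. Thus all special matrices are symmetric and proportional to each other. Since $\|\beta\|\gg1$, the form $\ip\xi{\beta\xi}$ is a multiple of an admissible form $F$. If there is no special matrix, take $F=F_0$.

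By the first assertion we may assume that $L\leq\log X$. The blocks with $AB<N^{3/2}$ then contain $O(N^{3/2}\log^2N)$ pairs, and in the remaining blocks $\phi\leq1/N$. For $H\geq1$ with $\phi H^2\leq c_0$, apply both versions of Lemma \ref{orth} with
$$
T=\min\big(H^{1/20},(c_0/\phi H^2)^{1/5}\big).
$$
A matrix produced by the second alternative is special, and $\ip u{\beta v}=0$ then gives $F(\xi)=F(\eta)$. So the pairs with $F(\xi)\neq F(\eta)$ come from $O(H^2/T)$ pairs $(u,v)$.

Each vector occurs in $O(1)$ of these, and the reciprocal lengths of $n$ distinct nonzero lattice vectors sum to $O(n^{1/2})$. Their contribution to $\Sigma_H$ is therefore
$$
\ll T^{-1/2}\ll H^{-1/40}+(\phi H^2)^{1/10}.
$$
The sum of this over $H$ is $O(1)$, as is the contribution of $H<1$.
\end{proof}

\section{Computing the 4th moment}\label{sec:moment}

The following formula is a quantitative version of the one in \cite{KU2}.\footnote{Lemma 3.3 of the arXiv version of \cite{KU2} has the coefficient $2$ in front of the diagonal sum. The two trivial solutions used there coincide for antipodal vectors, which changes the coefficient to $3$. This does not affect the conclusions of that paper.}

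\begin{prop}\label{formula}
For all but $O(X^{1-1/160})$ of the $\lambda\in\Lambda\cap[0,X]$ we have
$$
\E(g_\lambda^4)=3-3\sum_{\xi\in\cL}\hg(\xi)^4+O(X^{-1/160}).
$$
\end{prop}

\begin{proof}
We may take $X$ large. Let $M(k)$ be the number of $\xi$ with $|\xi|^2\in[k,k+1)$. This interval contains at most $1+M(k)$ elements of $\Lambda$, and Proposition \ref{pairs} gives
\begin{equation}\label{crude}
\sum_{0\leq k\leq2X}(1+M(k))^2\ll X\log X.
\end{equation}
Put $L=X^{1/10}$ and $A_\lambda=\{\xi\in\cL:||\xi|^2-\lambda|\leq L\}$. Let $f$ be the part of $g_\lambda$ with frequencies in $A_\lambda$.

{\bf Truncation.} By Cauchy--Schwarz and \eqref{crude},
$$
\sum_{\lambda\leq X}\sum_{\xi\notin A_\lambda}|c_\lambda(\xi)|^{4/3}\ll X^{2/3}+X\log X\sum_{j\geq L-1}j^{-4/3}\ll X^{1-1/30}\log X,
$$
where the first term accounts for $|\xi|^2>2X$. Also, at most $1+X^{1-1/160}$ gaps starting below $X$ are longer than $X^{1/160}$. Outside an acceptable exceptional set, the inner sum is therefore at most $X^{-1/60}$, and $\|G_\lambda\|_2\geq X^{-1/160}$. The Hausdorff--Young inequality gives
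\begin{equation}\label{trunc}
\|g_\lambda-f\|_4\leq\|\hg-\widehat f\|_{\ell^{4/3}}\leq X^{-1/160}.
\end{equation}

{\bf Off-diagonal solutions.} Call $\xi$ bad if $|\ip\xi a|\leq3L$ for some $a\in\cL$ with $0<|a|\leq2L^{1/2}$. There are $O(L^2X^{1/2})$ bad vectors with $|\xi|^2\leq2X$. So the $\lambda\leq X$ for which $A_\lambda$ contains a bad vector lie in $O(L^3X^{1/2})=O(X^{4/5})$ unit intervals. By \eqref{crude} there are $O(X^{9/10}\log X)$ of them, and we discard them. In particular $0\notin A_\lambda$.

Suppose that $\xi_1,\dots,\xi_4\in A_\lambda$ have sum zero, and that $a_i=\xi_1+\xi_i\neq0$ for $i=2,3,4$. The identity
$$
2\ip{a_2}{a_3}=|\xi_1|^2+|\xi_4|^2-|\xi_2|^2-|\xi_3|^2
$$
and its permutations give $|\ip{a_i}{a_j}|\leq2L$ for $i\neq j$. Among three lines in the plane, two meet at an angle of at most $\pi/3$. Hence $|a_i|^2\leq4L$ for some $i$. But $2\ip{\xi_1}{a_i}=|a_i|^2+|\xi_1|^2-|\xi_i|^2$, so $\xi_1$ is bad, a contradiction.

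Every solution thus consists of two antipodal pairs. Inclusion--exclusion over the three pairings yields
$$
\E(f^4)=3\Big(\sum_\xi\widehat f(\xi)^2\Big)^2-3\sum_\xi\widehat f(\xi)^4,
$$
and the result follows from \eqref{trunc}.
\end{proof}

\section{Lattice points on ellipses}\label{sec:ellipses}

Let $F$ be admissible of discriminant $D$, and put $\|\xi\|^2=2F(\xi)/|D|^{1/2}$, so that $\|\xi\|\asymp|\xi|$. Let $\cO\subset\mathbb C$ be the quadratic order of discriminant $D$, with class number $h$, and let $\Nm$ denote the norm. We identify $\cL$ with an invertible ideal $\fc$ of $\cO$ in such a way that $F(\xi)=\Nm\xi/\Nm\fc$ (see \cite[\S7]{C}). For $m\geq1$ put
$$
\cE_m=\{\xi\in\cL:F(\xi)=m\},\qquad r(m)=\#\cE_m.
$$
Call $(\xi,\eta)\in\cE_m^2$ \emph{close} if $|\arg(\xi/\eta)|\leq2\pi/r(m)$, and let $P(m)$ be the number of close pairs. Let $\Pi(X)$ be the set of all $(\xi,\eta)\in\cL^2$ with $0<\|\xi\|^2=\|\eta\|^2\leq X$.

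\begin{prop}\label{ellipse}
The number of close pairs in $\Pi(X)$ is $O(X)$, uniformly in $F$ and $X>0$.
\end{prop}

The idea is to take a prime ideal at which $\xi$ and $\eta$ differ and to replace it by another one of the same class and similar norm. This randomizes the angle between $\xi$ and $\eta$, while changing $r(m)$ by at most a factor of two.

Let $Y$ be the least power of two exceeding $Y_0\exp(|D|^{1/10})$, where $Y_0$ is a large absolute constant. In particular $Y>2|D|$. A \emph{large prime} is an ideal $\fp$ of $\cO$ whose norm is a prime exceeding $Y$. It is invertible, differs from $\bar\fp$, and defines a valuation $v_\fp$. For $(\xi,\eta)\in\Pi(X)$ we have $v_{\bar\fp}(\xi/\eta)=-v_\fp(\xi/\eta)$. Let $\ell(\xi,\eta)$ be the greatest norm of a large prime with $v_\fp(\xi/\eta)\neq0$, and put $\ell(\xi,\eta)=1$ if there is none.

\subsection{Pairs which differ only at small primes}

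\begin{lem}\label{smooth}
For all $X>0$ we have $\sum_{(\xi,\eta)\in\Pi(X)}\ell(\xi,\eta)^{-1/4}\ll X$.
\end{lem}

\begin{proof}
The pairs with $\eta=\pm\xi$ contribute $O(X)$. For the others write
$$
\xi+\eta=kdu,\qquad\xi-\eta=kev,
$$
where $u,v$ are primitive, $k,d,e\geq1$ and $(d,e)=1$. The vectors $u$ and $v$ are orthogonal for $F$. Since $\sqrt D\in\cO$, we have $\sqrt D\,u=\pm fv$ and $\sqrt D\,v=\mp f'u$ with positive integers $f,f'$ such that $ff'=|D|$. Put $j=fd^2+f'e^2$ and $\gamma=df\pm e\sqrt D$. Then
$$
\xi/\eta=\gamma/\bar\gamma,\qquad\Nm\gamma=fj,\qquad4f\|\xi\|^2=k^2j\|u\|^2.
$$
A prime ideal dividing both $\gamma$ and $\bar\gamma$ divides $2D$. So if the greatest prime factor $P^+(j)$ of $j$ exceeds $Y$, then $\ell(\xi,\eta)\geq P^+(j)$. Thus $\ell(\xi,\eta)^{-1/4}\leq w(j)$, where $w(j)=1$ if $P^+(j)\leq Y$, and $w(j)=P^+(j)^{-1/4}$ otherwise.

The vector $u$ lies in $\cL_f=\{x\in\cL:\sqrt D\,x\in f\cL\}$. As $\sqrt D/n\notin\cO$ for $n>2$, the entries of the matrix of $\sqrt D$ on $\cL$ have greatest common divisor at most two. So $\cL_f$ has index at least $f/2$. Fix a shortest nonzero vector of each $\cL_f$ with respect to $\|\cdot\|$.

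Suppose first that $u$ is parallel to this vector. This leaves at most $\tau(|D|)$ possibilities for the pair of lines $\{\R u,\R v\}$, where $\tau$ is the divisor function. Each accounts for $O(X/(\|u\|\|v\|))$ elements of $\Pi(X)$. Two different pairs of lines impose independent integral linear conditions on the three coprime coefficients of $F$. Cramer's rule in a reduced basis therefore gives
$$
|D|^{1/2}\ll\|u\|\|v\|\|u'\|\|v'\|.
$$
So $\|u\|\|v\|\gg|D|^{1/4}$ with at most one exception, and this case contributes $\ll X(1+\tau(|D|)|D|^{-1/4})\ll X$.

A disc about the origin containing any other $u$ contains two independent vectors of $\cL_f$. Hence the number of such $u$ with $\|u\|^2\leq R$ is $O(R/f)$. For given $f,d,e,k$ we obtain $O(X/(k^2j))$ pairs, and it remains to show that
$$
\sum_{f,d,e}\frac{w(j)}j\ll1.
$$
At most $\tau(|D|)J|D|^{-1/2}$ triples $(f,d,e)$ have $j\leq J$. So those with $j\leq Y^{\log Y}$ contribute $\ll\tau(|D|)|D|^{-1/2}\log^2Y\ll1$.

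Counting algebraic integers of norm $fj$, we see that each $j$ arises from at most $6\tau(|D|)^2\tau(j)\ll\tau(j)\log Y$ triples. By Rankin's trick,
$$
\sum_{\substack{j>Y^{\log Y}\\P^+(j)\leq Y}}\frac{\tau(j)}j\leq\frac1Y\prod_{p\leq Y}\big(1-p^{-1+1/\log Y}\big)^{-2}\ll\frac{(\log Y)^{O(1)}}Y.
$$
Finally, splitting $P^+(j)$ into dyadic ranges,
$$
\sum_{P^+(j)>Y}\frac{\tau(j)w(j)}j\ll\sum_{z=2^i\geq Y}z^{-1/4}\log^2z\ll Y^{-1/5}.
$$
Both bounds remain $O(1)$ after multiplication by $\log Y$.
\end{proof}

\subsection{Primes in sectors}

For an invertible ideal $\fb$, let $\cP(\fb,z)$ be the set of $\varpi\in\fb$ for which $\Nm\varpi/\Nm\fb$ is a prime in $(z,2z]$.

\begin{lem}\label{sector}
If $z\geq Y$, then for every arc $I$,
$$
\#\{\varpi\in\cP(\fb,z):\arg\varpi\in I\}\ll(|I|+z^{-1/4})\,\#\cP(\fb,z).
$$
\end{lem}

\begin{proof}
Note that $|D|\leq(\log z)^{10}$. We use \cite[Theorem 1.4]{TZ} for the ring class field of $\cO$. It provides absolute constants $c_1,c_2>0$ such that, for $x\geq|D|^{c_1}$, each ideal class contains
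$$
\frac{\operatorname{Li}(x)\pm\operatorname{Li}(x^{\beta_1})}h\Big(1+O\big(e^{-c_2\log x/\log|D|}+e^{-c_2\sqrt{\log x}}\big)\Big)
$$
prime ideals of norm at most $x$. Here $\beta_1$ is a possible exceptional zero attached to a real character of the class group, and its term is omitted if there is none. By genus theory, $\beta_1$ is a zero of a real Dirichlet $L$-function of conductor $O(|D|)$. So $1-\beta_1\gg|D|^{-1/20}$ by Siegel's theorem. Since $Y_0$ is large, and only $O(z^{1/2})$ of the ideals have non-prime norm,
\begin{equation}\label{lower}
\#\cP(\fb,z)\gg\frac z{h\log z}.
\end{equation}

For the upper bound we may assume $z^{-1/4}\leq|I|\leq1$. Choose a basis of $\fb$ in which the primitive form $\Phi(\varpi)=\Nm\varpi/\Nm\fb$ is reduced. In these coordinates the sector $\Phi\leq2z$, $\arg\varpi\in I$ has area $A=2|I|z|D|^{-1/2}$ and perimeter $O(z^{1/2})$. For squarefree $k\leq z^{1/5}$, the number of its integer points with $k\mid\Phi$ is
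$$
A\prod_{p\mid k}\delta(p)+O(\tau(k)z^{1/2}),\qquad1-\delta(p)=\Big(1-\frac1p\Big)\Big(1-\frac{\chi(p)}p\Big),
$$
where $\chi=(\frac D\cdot)$. As $\delta(p)\leq\min(3/4,2/p)$, Selberg's upper bound sieve \cite{HR} bounds the number of points with $\Phi$ a prime in $(z,2z]$ by
$$
\ll A\prod_{p\leq z^{1/10}}(1-\delta(p))+z^{0.71}.
$$
By the Siegel--Walfisz theorem the product is $\asymp1/(L(1,\chi)\log z)$, and the class number formula gives $h\asymp|D|^{1/2}L(1,\chi)$. The bound is therefore $O(|I|z/(h\log z))$, and we conclude by \eqref{lower}.
\end{proof}

\subsection{Proof of Proposition \ref{ellipse}}

By Lemma \ref{smooth} it suffices to count the close pairs with $\ell(\xi,\eta)>1$. Fix a representative $\fb$ of each ideal class. A \emph{frame} is a quadruple $s=(\fb,z,\xi_0,\eta_0)$, where $z\geq Y$ is a power of two,
$$
0\neq\xi_0\in\fb^{-1}\fc,\qquad\eta_0\in\bar\fb^{-1}\fc,\qquad\Nm\xi_0=\Nm\eta_0,\qquad z\,\Nm\fb\,\|\xi_0\|^2\leq X,
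$$
and no large prime of norm exceeding $2z$ occurs in the fractional ideal $\fd=\xi_0\eta_0^{-1}\fb\bar\fb^{-1}$. Let $\nu(s)$ be the number of large primes $\fq$ with norm in $(z,2z]$ and $v_\fq(\fd)>0$.

Each $\varpi\in\cP(\fb,z)$ gives a large prime $\fp=\varpi\fb^{-1}$ and a pair
\begin{equation}\label{rep}
(\xi,\eta)=(\varpi\xi_0,\bar\varpi\eta_0)\in\Pi(2X),\qquad(\xi/\eta)\cO=\fd\fp\bar\fp^{-1}.
\end{equation}
Given $\xi$, $\eta$ and $\fp$, there are at most six choices of $(s,\varpi)$, since $\varpi$ is determined up to a unit. Let $W(\xi,\eta)$ be the sum of $1/(1+\nu(s))$ over all representations \eqref{rep}. We claim that
\begin{align}
W(\xi,\eta)&\geq\tfrac12&&\text{if $(\xi,\eta)\in\Pi(X)$ and $\ell(\xi,\eta)>1$},\label{Wlow}\\
W(\xi,\eta)&\ll1+\omega(\xi,\eta)&&\text{for all pairs},\label{Wup}
\end{align}
where $\omega(\xi,\eta)$ is the number of rational primes $p$ with $\xi,\eta\in p\cL$.

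Suppose that $\ell(\xi,\eta)\in(z,2z]$, and that exactly $\nu\geq1$ large primes $\fp$ with norm in this range have $v_\fp(\xi/\eta)>0$. For each of them $\xi\in\fp\fc$ and $\eta\in\bar\fp\fc$. If $(\xi,\eta)\in\Pi(X)$, each therefore gives a representation with $\nu(s)\leq\nu$. This proves \eqref{Wlow}.

Conversely, a representation with $v_\fp(\xi/\eta)>0$ uses one of these $\nu$ primes and has $\nu(s)\geq\nu-1$. Such representations have total weight at most six. In any other representation $v_\fp(\xi/\eta)\leq0\leq v_{\bar\fp}(\xi/\eta)$. Then both $\xi$ and $\eta$ lie in $\fp\bar\fp\fc=(\Nm\fp)\cL$. This proves \eqref{Wup}.

Now fix a frame. Let $R$ be the number of elements of norm $\Nm\xi_0$ in $\fb^{-1}\fc$, plus the number of such elements in $\bar\fb^{-1}\fc$. The set $\cE_m$ containing $\varpi\xi_0$ lies in $\fp\fc\cup\bar\fp\fc$. So it is the union of $\varpi$ times the first set and $\bar\varpi$ times the second, and
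$$
R/2\leq r(m)\leq R\qquad\text{for every }\varpi\in\cP(\fb,z).
$$
If the pair \eqref{rep} is close, then $\arg\varpi$ lies in one of two arcs of length $O(1/R)$ which depend only on the frame. Since $\ell(\xi,\eta)\leq2z$, Lemma \ref{sector} shows that the number of such $\varpi$ is
$$
\ll\sum_{\varpi\in\cP(\fb,z)}\Psi(\varpi\xi_0,\bar\varpi\eta_0),\qquad\Psi(\xi,\eta)=\frac1{r(F(\xi))}+\ell(\xi,\eta)^{-1/4}.
$$
Multiply by $1/(1+\nu(s))$ and sum over frames. By \eqref{Wlow} and \eqref{Wup}, the number of close pairs in question is
$$
\ll\sum_{\Pi(2X)}(1+\omega)\Psi\leq\sum_{\Pi(2X)}\Psi+\sum_p\sum_{\Pi(2X/p^2)}\Psi,
$$
where we used $\Psi(p\xi,p\eta)\leq\Psi(\xi,\eta)$. The sum of $1/r$ over $\Pi(V)$ is the number of nonzero $\xi$ with $\|\xi\|^2\leq V$. Together with Lemma \ref{smooth} this gives $\sum_{\Pi(V)}\Psi\ll V$ for all $V>0$, and the proposition follows. \qed

\section{Proof of Theorems \ref{main} and \ref{modes}}\label{sec:proof}

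\subsection{The spectrum near a typical gap}

We allow subsets of $\cN$, for use in the Appendix.

\begin{prop}\label{gaps}
Let $\cL$ be irrational, let $\cN'\subset\cN$ be infinite, and let $s_n$ be the distance from $n\in\cN'$ to the next element of $\cN'$. For $1<\sigma\leq2$ put
$$
Z(n)=\sum_{\eta\in\cL}\Big(1+\frac{||\eta|^2-n|}{s_n}\Big)^{-\sigma}.
$$
If $2\leq K\leq X^{1/2}$, then $Z(n)\leq K$ for all but $O_\sigma(X(\log K)/K)$ elements $n\leq X$ of $\cN'$.
\end{prop}

\begin{proof}
Constants may depend on $\sigma$. We shall discard $O(X/K)$ values of $n$, and bound $Z(n)$ for the others by $K/2$ plus nonnegative terms whose sum over $n$ is $O(X\log K)$. Markov's inequality then finishes the proof.

The elements $n$ with $s\leq s_n\leq2s$ are $s$-separated. So for all $y\in\R$ and $s>0$,
\begin{equation}\label{packing}
\sum_{n:\,s\leq s_n\leq2s}\Big(1+\frac{|y-n|}{s_n}\Big)^{-\sigma}\ll1.
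\end{equation}

{\bf Long gaps.} Discard $n=0$ and the at most $1+X/K$ values with $s_n>K$. The terms with $|\eta|^2>2X$ contribute $\ll s_n^\sigma X^{1-\sigma}\leq s_n$ to $Z(n)$, and hence $O(X)$ in total. From now on $|\eta|^2\leq2X$. By \eqref{packing}, the $n$ with $1\leq s_n\leq K$ contribute $O(X\log K)$ in total.

{\bf Short gaps, different ellipses.} It remains to treat $s_n<1$. Choose $\xi_n\in\cL$ with $|\xi_n|^2=n$, and let $F$ be the form given by Proposition \ref{pairs} at height $2X$. The terms with $F(\eta)\neq F(\xi_n)$ contribute in total at most
$$
\sum_{\substack{|\xi|^2,|\eta|^2\leq2X\\F(\xi)\neq F(\eta)}}\big(1+\big||\xi|^2-|\eta|^2\big|\big)^{-\sigma}\ll\sum_{L=2^i\geq1}L^{1-\sigma}X\ll X.
$$

{\bf Short gaps, the same ellipse.} Diagonalizing $|\xi|^2$ with respect to $F$, we may write
\begin{equation}\label{diag}
|\xi|^2=F(\xi)(a+b\cos2\theta_\xi),\qquad\theta_\xi=\arg\xi-\theta_0.
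\end{equation}
Here we can take $b>0$, because $\cL$ is irrational. Discard the $n$ with $|\sin2\theta_{\xi_n}|\leq1/K$. Counting lattice points in four sectors, there are $O(X/K+X^{1/2})=O(X/K)$ of them.

Fix $m$, put $r=r(m)$ and $w=bm$, and consider the terms with $\xi_n,\eta\in\cE_m$. If $r\leq K/2$, they contribute at most $K/2$ to each $Z(n)$. Suppose that $r>K/2$. The relevant $n$ lie in an interval of length $2w$, so at most $1+2r/K\leq4r/K$ of them have $s_n>Kw/r$. We discard these. By \eqref{packing}, those with
$$
w/(Kr)\leq s_n\leq Kw/r
$$
contribute $O(r\log K)$. Both amounts are acceptable, since $\sum_mr(m)\ll X$.

Finally let $s_n<w/(Kr)$, and write $\theta=\theta_{\xi_n}$, $\theta'=\theta_\eta$. One of $|\sin(\theta\pm\theta')|$ is at least $\frac12|\sin2\theta|\geq1/(2K)$. So by \eqref{diag},
$$
\frac{||\eta|^2-n|}{s_n}=\frac{2w}{s_n}|\sin(\theta+\theta')\sin(\theta-\theta')|\geq r\min_\pm|\sin(\theta\pm\theta')|.
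$$
Divide the circle into $r$ equal arcs, and let $a_i$ be the number of $\xi\in\cE_m$ with $\theta_\xi$ in the $i$-th arc. The suprema of $(1+r|\sin(\theta\pm\theta')|)^{-\sigma}$ over pairs of arcs form a matrix with bounded row and column sums. Hence the remaining terms contribute
$$
\leq\sum_\pm\sum_{\xi,\eta\in\cE_m}\big(1+r|\sin(\theta_\xi\pm\theta_\eta)|\big)^{-\sigma}\ll\sum_ia_i^2\leq P(m).
$$
By Proposition \ref{ellipse}, the sum of this over $m$ is $O(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{modes}}

Take $\cN'=\cN$. Let $\lambda\in(n,n+s_n)$, and let $d\leq s_n$ be its distance from $\cN$. For $\eta\in\cL$ put $y=||\eta|^2-\lambda|\geq d$. Then
$$
1+\frac{||\eta|^2-n|}{s_n}\leq2+\frac y{s_n}\leq\frac{3y}d.
$$
Therefore
\begin{equation}\label{SZ}
S_\sigma(\lambda)=\sum_\eta|d\,c_\lambda(\eta)|^\sigma\leq9Z(n).
\end{equation}
The theorem is trivial for $K<18$. Otherwise it follows from Proposition \ref{gaps} with $K/9$ in place of $K$. \qed

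\subsection{Proof of Theorem \ref{main}}

Choose $\sigma\in(1,2)$ with $\kappa<1-\sigma/4$, and put $\vartheta=2/(4-\sigma)>1/2$. H\"older's inequality gives $S_2\leq S_\sigma^\vartheta S_4^{1-\vartheta}$. Since $S_4\geq1$,
$$
\sum_\xi\hg(\xi)^4=\frac{S_4(\lambda)}{S_2(\lambda)^2}\geq S_\sigma(\lambda)^{-4/(4-\sigma)}.
$$
The exceptional set in Proposition \ref{formula} has size $O(tX)$. Outside it, $\E(g_\lambda^4)>3-t$ implies $\sum\hg(\xi)^4\ll t$, and so $S_\sigma(\lambda)\gg t^{-(1-\sigma/4)}$. By Theorem \ref{modes} this happens for $O_\kappa(t^\kappa X)$ values $\lambda\leq X$, which proves \eqref{mainbound}.

For the second assertion, take $t=c_\kappa\epsilon^{1/\kappa}$ and recall that $\#(\Lambda\cap[0,X])\asymp X$. The lower bound follows from Proposition \ref{formula}, applied in dyadic ranges. Indeed $\hg$ is even, so $\sum\hg^4\leq\max\hg^2\leq1/2$ for large $\lambda$. \qed

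\section{Proof of Theorem \ref{sharp}}

Call a gap of $\cN$ of length $s$ \emph{$k$-crowded} if at least $k$ lattice points $\xi$ have $|\xi|^2$ within distance $s$ of it. At its midpoint $\lambda$ we have
\begin{equation}\label{crowded}
S_\sigma(\lambda)\geq S_2(\lambda)\geq k/9\quad(\sigma\leq2),\qquad\sum_\xi\hg(\xi)^4\leq9/k.
\end{equation}

Let $\alpha_0=q/p$ in lowest terms. The form $F=px^2+qy^2$ is admissible for $\cL_{\alpha_0}$, with $\|\xi\|=|\xi|$. We identify $(x,y)$ with $\xi=px+y\sqrt{-pq}$. For irrational $\alpha$, the eigenvalues of $\cL_\alpha$ coming from $\cE_m$ are
\begin{equation}\label{cluster}
m(a+b\cos(2\arg\xi)),\qquad\xi\in\cE_m,
\end{equation}
where $b\neq0$, and $(a,b)\to((pq)^{-1/2},0)$ as $\alpha\to\alpha_0$. If $X$ is fixed and $\alpha$ is close enough to $\alpha_0$, the clusters \eqref{cluster} below $2X$ are shorter than the gaps which separate them.

\subsection{Proof of part (a)}

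Take $\alpha_0=1$ and fix a small $\delta>0$. By the Tur\'an--Kubilius inequality in $\Z[i]$, almost all Gaussian integers of norm at most $X$ have $(1+o(1))\log\log X$ prime factors, counted with or without multiplicity. Almost all also have no rational divisor exceeding $\log\log X$. So all but $o(X)$ of them lie on circles with
$$
k:=(\log X)^{\log2-\delta}\leq r(m)\leq(\log X)^{\log2+\delta}.
$$
There are thus $\gg X(\log X)^{-\log2-\delta}=Xk^{-1-O(\delta)}$ such circles. For irrational $\alpha$ close enough to $1$, each of their clusters is followed by a $k$-crowded gap. Now apply \eqref{crowded} and Proposition \ref{formula} with $t=28/k$ and $K=k/10$, and let $X\to\infty$. As $\delta$ is arbitrary, part (a) follows. \qed

\subsection{Random translates}

For part (b) we need crowded gaps inside the clusters. Fix $k\geq2$. A \emph{jump} of a finite multiset $\Theta\subset\R/2\pi\Z$ is the last point of $\Theta$ in an arc $[y,y+\rho]$ such that
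\begin{itemize}
\item $[y,y+\rho]$ contains at least $k$ points of $\Theta$, and $(y+\rho,y+10\rho]$ contains none;
\item $[y,y+10\rho]$ has distance at least $10\rho$ from $\frac\pi2\Z$.
\end{itemize}
We produce jumps by means of a random model similar to that of \cite{KL}.

\begin{lem}\label{random}
Given $k$ and $E\geq1$ there are $c,\delta,r_0>0$ with the following property. Let $B$ be a set of $r\geq r_0$ angles having at most $Er$ ordered pairs at distance $\leq2\pi/r$. Let $t_1,\dots,t_k$ be independent random angles, each of which gives every arc $I$ of length at least $\delta/r$ probability at least $|I|/4\pi$. Then the expected number of jumps of
$$
\Theta=\{b\pm t_1\pm\dots\pm t_k:b\in B\}
$$
is at least $cr$.
\end{lem}

\begin{proof}
Put $M=\lceil30\cdot2^kE\rceil$, $\epsilon=10^{-M-1}$ and $\delta=\epsilon/(6k)$. By Cauchy--Schwarz, $B$ meets at least $r/E$ of the arcs in a partition of the circle into $r$ equal arcs. So it has a $1/r$-separated subset $B'$ with at least $r/(3E)$ elements.

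First let $y,t_1,\dots,t_k$ be independent and uniform. Then so are $y_0=y-\sum t_i$ and $y_i=y_0+2t_i$, $1\leq i\leq k$. The multiset $\Theta-y$ is the union of the sets
$$
B-y_S,\qquad y_S=y_0+\sum_{i\in S}(y_i-y_0),\qquad S\subset\{1,\dots,k\}.
$$
Let $J=[\epsilon/3r,2\epsilon/3r]$. The event that $y_0,\dots,y_k$ all lie in $B'-J$ has probability $\gg_{k,E}1$, and it places at least $k$ points of $\Theta-y$ in $J$.

Conditionally on this event the $y_i$ are independent, and each gives any arc of length $3/r$ probability at most $5/\#B'$. Every $y_S$ involves some $y_i$ with coefficient one. So the conditional expectation of the number of points of $\Theta-y$ in $[-1/r,2/r]$ is at most $15\cdot2^kE$. With conditional probability at least $1/2$, this number is at most $M$. In that case
\begin{equation}\label{good}
\#(\Theta\cap[y,y+\epsilon/r])\geq k,\qquad\#(\Theta\cap[y,y+1/r])\leq M,
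\end{equation}
and this remains true if each $t_i$ is moved by at most $2\delta/r$.

Now let the $t_i$ be as in the statement, with $y$ still uniform. Partition the circle into arcs of length between $\delta/r$ and $2\delta/r$. Every product of $k$ such arcs has at least $2^{-k}$ times its uniform probability. Hence \eqref{good} still holds with probability at least some $c'=c'(k,E)>0$.

If \eqref{good} holds, one of the $M+1$ arcs $(y+\rho,y+10\rho]$ with $\rho=10^i\epsilon/r$, $0\leq i\leq M$, is empty. So there is a jump in $[y,y+1/r]$, unless $y$ is within $2/r$ of $\frac\pi2\Z$. The expected number of jumps is therefore at least $2\pi c'r-16$.
\end{proof}

\subsection{Proof of part (b)}

Restrict $\alpha_0$ to a compact interval in $(0,\infty)$. Let $J(m)$ be the number of jumps of $\arg\cE_m$. We claim that
\begin{equation}\label{jumps}
\sum_{m\leq\sqrt{pq}\,X}J(m)\gg_kX\qquad\text{for }X\geq X_0(\alpha_0,k),
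\end{equation}
with an implied constant independent of $\alpha_0$.

We use Mitsui's prime number theorem \cite{M} (see also \cite{Ka}) for the fixed order $\cO$. Uniformly in the arc $I$, the number of $\varpi\in\cO$ with prime norm at most $z$ and $\arg\varpi\in I$ is
\begin{equation}\label{mitsui}
C_\cO|I|\operatorname{Li}(z)+O_\cO\big(ze^{-c_\cO\sqrt{\log z}}\big),\qquad C_\cO,c_\cO>0.
\end{equation}
For large $X$ we can therefore choose powers of two $Z_1<Z_2\leq X^{1/(10k)}$, with $\log Z_1\gg_{\alpha_0,k}\log X$, such that the set $\cQ$ of primes in $(Z_1,Z_2]$ which are norms from $\cO$ satisfies
$$
\frac1{20}\leq\sum_{\ell\in\cQ}\frac1\ell\leq\frac1{10}.
$$

Call $m_0$ \emph{suitable} if it has no prime factor in $\cQ$, $P(m_0)\leq Er(m_0)$, and $r_0\leq r(m_0)\leq\log^2X$. Consider the lattice points with $\|\xi\|^2\leq V$, where $X^{1/2}\leq V\leq X$. The first condition excludes a proportion at most $1/5+o(1)$ of them, since each $\ell$ excludes two sublattices of index $\ell$. By Proposition \ref{ellipse}, the second excludes at most $1/5$ if $E$ is a large constant independent of $\alpha_0$. The third excludes $o(1)$, because the values of $F$ have density zero and $\sum r(m)^2\ll V\log V$. So at least half of these points lie on suitable ellipses.

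Let $z_1,\dots,z_k\in[Z_1,Z_2)$ be powers of two, and put $\cQ_i=\cQ\cap(z_i,2z_i]$ and $V=X/\prod(2z_i)$. Choose $\varpi_i\in\cO$ with norm $\ell_i\in\cQ_i$ uniformly and independently. With probability $1-o(1)$ the $\ell_i$ are distinct. In that case, for suitable $m_0$,
$$
\cE_{m_0\ell_1\cdots\ell_k}=\cE_{m_0}\cdot\prod_{i=1}^k\{\varpi_i,\bar\varpi_i\},
$$
without repetitions. By \eqref{mitsui}, Lemma \ref{random} applies with $B=\arg\cE_{m_0}$ and $t_i=\arg\varpi_i$. There are never more than $2^kr(m_0)$ jumps, so tuples with a repeated prime are negligible. Hence
$$
\sum_{\substack{m_0\leq\sqrt{pq}\,V\\\text{suitable}}}\ \sum_{\substack{\ell_i\in\cQ_i\\\text{distinct}}}J(m_0\ell_1\cdots\ell_k)\gg_kV\prod_i\#\cQ_i\gg_kX\prod_i\sum_{\ell\in\cQ_i}\frac1\ell.
$$
On summing over the $z_i$, each $m$ is counted at most $k!$ times. This proves \eqref{jumps}.

On the arc $[y,y+10\rho]$ belonging to a jump, $|\sin2\theta|$ varies by at most a factor of two. So under \eqref{cluster} the image of $(y+\rho,y+10\rho]$ is longer than that of $[y,y+\rho]$. It contains no eigenvalue, because $\cE_m$ is symmetric in both axes and the clusters are disjoint. Thus every jump gives an endpoint of a $k$-crowded gap, and each gap arises from at most eight jumps.

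Consequently there is $c_k>0$ such that, for each $j$, all irrational $\alpha$ in some neighbourhood of any rational $\alpha_0$ in our interval have the following property: for some $X\geq j$ there are at least $c_kX$ $k$-crowded gaps below $2X$. The set of $\alpha$ having this property for all $j$ and $k$ is residual. For such $\alpha$ and any $t>0$, take $k>27/t$ and apply \eqref{crowded} and Proposition \ref{formula}. \qed

\appendix

\section{Dirichlet boundary conditions}

We return to \v{S}eba's original setting. Consider the rectangle $[0,\pi/a]\times[0,\pi a]$ with a scatterer at an interior point $y$. Put $\cL=a\Z\times a^{-1}\Z$ and $\psi_\xi(x)=\sin(\xi_1x_1)\sin(\xi_2x_2)$. The new eigenvalues interlace with
$$
\cN_y=\{|\xi|^2:\psi_\xi(y)\neq0\}.
$$
After odd reflection, which preserves even moments, the Green's function is a constant multiple of the function
$$
G_\lambda(x)=\sum_{\xi\in\cL}\psi_\xi(y)c_\lambda(\xi)e^{i\ip\xi x}
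$$
on $\T^2$, where terms with $\psi_\xi(y)=0$ are omitted.

\begin{thm}
Let $a^4$ be irrational, let $y$ be any interior point, and let $\Lambda$ interlace with $\cN_y$. For every $\epsilon>0$ there is $C=C(a,y,\epsilon)>0$ such that $\E(g_\lambda^4)\leq3-C$ on a subset of $\Lambda$ of lower density at least $1-\epsilon$.
\end{thm}

\begin{proof}
Distinct vectors $\xi=(ja,k/a)$ with $j,k\geq1$ give distinct eigenvalues, and $\psi_\xi(y)=\sin(j\vartheta_1)\sin(k\vartheta_2)$ for some $\vartheta_1,\vartheta_2\in(0,\pi)$. Since $\sin(j\vartheta_i)$ cannot vanish for two consecutive $j$, we have $\#(\cN_y\cap[0,X])\asymp X$ for large $X$. By periodicity or by Weyl's theorem, the density of $j$ with $0<|\sin(j\vartheta_i)|<\delta$ tends to zero with $\delta$.

Apply Proposition \ref{gaps} with $\cN'=\cN_y$ and $\sigma=2$. We obtain $\delta,K>0$ such that, on a set of $\lambda\in(n,n+s_n)$ of lower density at least $1-\epsilon$, we have $Z(n)\leq K$, and $|\psi_\xi(y)|\geq\delta$ at both ends of the gap. As $|\psi_\xi(y)|\leq1$, the proof of \eqref{SZ} gives $\max\hg^2\geq\delta^2/(9K)$.

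The proof of Proposition \ref{formula} uses only three properties of the coefficients: they are real and even, they are bounded by $|c_\lambda(\xi)|$, and $\|G_\lambda\|_2\gg1/s_n$. For our $\lambda$ these hold with a constant depending on $\delta$. After removing a set of density zero we therefore have
$$
\E(g_\lambda^4)\leq3-\frac{\delta^4}{27K^2}+o(1),
$$
which proves the theorem.
\end{proof}

\end{document}
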